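\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{An elementary determination of the reachable space\\ of the 1-D heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which states can the heat equation on $[0,\pi]$ reach with $L^2$ controls at both
ends? Orsoni proved that they form the sum of two Bergman spaces on sectors, building
on null-controllability and on earlier reachability theorems. We give a short proof
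which uses no controllability result. Its ingredients are Plancherel's theorem, a
Neumann series, and Cauchy's formula on a circle combined with one explicit multiplier.
As a complement, we prove in half a page the theorem of Hartmann and Orsoni which
identifies this sum with the Bergman space of a square.
\end{abstract}

\section{Introduction}

\subsection{Problem setting}
Fix $\tau>0$. The system under study is
\begin{equation}\label{HE}\tag{HE}
\left\{
\begin{aligned}
&\partial_t y=\partial_x^2y, && 0<t<\tau,\ 0<x<\pi,\\
&y(t,0)=u_0(t),\quad y(t,\pi)=u_\pi(t), && 0<t<\tau,\\
&y(0,\cdot)=y_0,
\end{aligned}
\right.
\end{equation}
with initial state $y_0\in X=W^{-1,2}(0,\pi)$ and control
$u=(u_0,u_\pi)\in L^2((0,\tau),\C^2)$. Its final state is $\T_\tau y_0+\Phi_\tau u$,
where $\T$ is the Dirichlet heat semigroup and
$\Phi_\tau:L^2((0,\tau),\C^2)\to X$ is the bounded operator
\begin{equation}\label{Phi}
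(\Phi_\tau u)(x)=\frac2\pi\sum_{n\ge1}n\left[\int_0^\tau e^{-n^2(\tau-t)}
\bigl(u_0(t)-(-1)^nu_\pi(t)\bigr)\,dt\right]\sin nx
\end{equation}
(see \cite[Prop.~10.7.3]{TW} and \cite{HKT}). The problem is to identify the
\emph{reachable space} $\Ran\Phi_\tau$.

\subsection{Notations}
For an open set $\Omega\subset\C$, we write $\Hol(\Omega)$ for the holomorphic
functions on $\Omega$ and $A^2(\Omega)=\Hol(\Omega)\cap L^2(\Omega)$ for the Bergman
space. Put
\[
a=\frac1{4\tau},\qquad \C_+=\{\Re z>0\},\qquad \Delta=\{|\Im z|<\Re z\},\qquad
D=\Delta\cap(\pi-\Delta).
\]
Thus $D$ is the open square with diagonal $(0,\pi)$. A function in $\Hol(D)$ is
identified with its restriction to $(0,\pi)$, and is compared with elements of $X$ as a
distribution on this interval. For a subspace $V$ of $\Hol(\Delta)$, let
\[
\Sigma(V)=\{\,z\mapsto g(z)+h(\pi-z)\ :\ g,h\in V\,\}\subset\Hol(D).
\]
In particular $\Sigma(A^2(\Delta))=A^2(\Delta)+A^2(\pi-\Delta)$. Finally, recall that
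the reproducing kernel of $A^2(\C_+)$ at $\lambda\in\C_+$ is
$\pi^{-1}(z+\bar\lambda)^{-2}$. It is obtained from the kernel of the disc by a
M\"obius map \cite[Chap.~1]{DS}.

\subsection{Scientific context}
The study of $\Ran\Phi_\tau$ goes back to the moment method of Fattorini and Russell
\cite{FR}, which gives null-controllability in any time. Martin, Rosier and Rouchon
\cite{MRR} showed that reachable states are holomorphic on $D$, and that functions
holomorphic on a large enough disc are reachable. With a Carleman estimate and Cauchy's
formula, Dard\'e and Ervedoza \cite{DE} replaced the disc by any neighbourhood of
$\overline D$. Hartmann, Kellay and Tucsnak \cite{HKT} then used a theorem of Aikawa,
Hayashi and Saitoh \cite{AHS} to obtain
\begin{equation}\label{HKT}
\Sigma\bigl(e^{-az^2}A^2(\Delta)\bigr)\subset\Ran\Phi_\tau\subset A^2(D).
\end{equation}

The exact description, Theorem~\ref{main} below, is due to Orsoni \cite{Or}. His proof
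imports three results. The first is an estimate, adapted from \cite{HKT}, for the tail
of the series of Gaussians which Poisson summation produces from \eqref{Phi}. The second
is the left inclusion in \eqref{HKT}, which rests on a perturbation argument for small
$\tau$ and on null-controllability. The third is the reachability of entire functions
\cite{MRR,DE}. Kellay, Normand and Tucsnak \cite{KNT} showed that the left inclusion in
\eqref{HKT} is an equality, and gave another proof of Theorem~\ref{main} in their
Section~7.

Later, Hartmann and Orsoni \cite{HO} proved that $\Ran\Phi_\tau=A^2(D)$ by separating
singularities in Bergman spaces. Most recently, Glass \cite{Gl} obtained
$A^2(D)\subset\Sigma(e^{-az^2}A^2(\Delta))\subset\Ran\Phi_\tau$ from \cite{AHS} and an
observability inequality, whose proof goes through Bergman projections and Poisson
problems on the sectors. His method also gives the sharp exponential cost as
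$\tau\to0$, which we do not address.

\subsection{Main results}
The statements below are known, and our contribution lies in their proofs. The
principal one is \cite[Thm~1.1]{Or}.

\begin{thm}\label{main}
For every $\tau>0$, $\ \Ran\Phi_\tau=A^2(\Delta)+A^2(\pi-\Delta)$.
\end{thm}

From \cite{Or} we keep, and prove again, the description of the half-line problem by a
Laplace transform, together with the splitting of $A^2(\Delta)$ that it provides. None
of the three imported results is needed, for two reasons.

First, we parametrize the solutions of \eqref{HE} as sums of two half-line solutions,
so there is no remainder to estimate. This is the classical double layer potential
\cite{Ca}. Layer potentials were applied to reachable sets in \cite{SW}, and Glass
\cite[Sect.~2.3]{Gl} builds his controls by the same superposition. Since the
parametrization is onto for every $\tau$, it serves here for both inclusions.

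Second, entire functions are reached by cutting a Cauchy integral in two, after
multiplication by the elementary function \eqref{M}. Gaining decay on the sectors by a
multiplier is a device of \cite[Sect.~3]{Or}, where the multiplier is a polynomial and
the reader is referred to \cite[Cor.~3.6]{HKT} for Gaussian weights.

The remaining theorems of \cite{Or} exhibit subspaces of the above sum. They follow from
the next result of \cite{HO} (see Remark~\ref{rest}), which is not used for
Theorem~\ref{main}.

\begin{thm}\label{sep}
$A^2(\Delta)+A^2(\pi-\Delta)=A^2(D)$.
\end{thm}

To prove it we write a function of $A^2(D)$ as the Beurling transform of a function
vanishing on $D$, and cut the latter in two. Such representations are known for
quasidiscs, see Napalkov and Yulmukhametov \cite{NY} and Merenkov \cite{Me}. Together,
the two proofs also return the description of \cite{KNT} and null-controllability.

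\begin{cor}\label{cor}
For all $\tau>0$ and $y_0\in X$,
\[
\T_\tau y_0+\Ran\Phi_\tau=A^2(D)=\Sigma\bigl(e^{-az^2}A^2(\Delta)\bigr).
\]
In particular, every $y_0$ can be steered to $0$ in time $\tau$.
\end{cor}

Section~\ref{S2} contains the whole proof of Theorem~\ref{main}. Theorem~\ref{sep} and
the corollary are proved in Section~\ref{S3}.

\section{Sum of Bergman spaces}\label{S2}

For $z\in\Delta$ and $v\in L^2(0,\tau)$, set
\[
k_z(t)=\frac{z\,e^{-z^2/(4t)}}{2\sqrt\pi\,t^{3/2}}\quad(t>0),\qquad
(Wv)(z)=\int_0^\tau k_z(t)\,v(\tau-t)\,dt .
\]
Functions of time are extended by $0$ outside their interval of definition. We begin
with the range of $W$, following \cite[Sect.~2]{Or}; see also \cite{AHS,DGM}.

\begin{lem}\label{laplace}
The operator $W$ is an isometry from $L^2(0,\tau)$ into $A^2(\Delta)$, and
\[
e^{-az^2}A^2(\Delta)\subset\Ran W,\qquad A^2(\Delta)\subset\Ran W+\Hol(\C).
\]
\end{lem}

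\begin{proof}
For $\varphi\in H=L^2((0,\infty),ds/s)$, the function
$\mathcal L\varphi(z)=\pi^{-1/2}\int_0^\infty e^{-sz}\varphi(s)\,ds$ is holomorphic on
$\C_+$. Plancherel's theorem on each line $\Re z=x$ gives
\[
\|\mathcal L\varphi\|_{L^2(\C_+)}^2
=2\int_0^\infty\!\!\int_0^\infty e^{-2sx}|\varphi(s)|^2\,ds\,dx=\|\varphi\|_H^2 .
\]
The range of $\mathcal L$ is therefore closed in $A^2(\C_+)$. It contains every
reproducing kernel, since
$\mathcal L(se^{-\bar\lambda s})=\pi^{-1/2}(z+\bar\lambda)^{-2}$, so it is the whole
space. As $z\mapsto z^2$ maps $\Delta$ conformally onto $\C_+$, the formula
\[
(U\varphi)(z)=2z\,\mathcal L\varphi(z^2)
=\frac{2z}{\sqrt\pi}\int_0^\infty e^{-sz^2}\varphi(s)\,ds
\]
defines a unitary operator $U:H\to A^2(\Delta)$.

Let $H_a$ consist of the elements of $H$ which vanish on $(0,a)$. The substitution
$t=1/(4s)$ gives $Wv=U\varphi$, where $\varphi\in H_a$ is defined by
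$\varphi(s)=v(\tau-\frac1{4s})/(2\sqrt s)$ for $s>a$. It also shows that
$v\mapsto\varphi$ is unitary from $L^2(0,\tau)$ onto $H_a$. Hence $W$ is an isometry
with range $UH_a$.

Now take any $\varphi\in H$. Its right translate $\varphi(\cdot-a)$ lies in $H_a$
because $1/s$ is decreasing, and $U$ maps this translate to $e^{-az^2}U\varphi$. This
is the first inclusion. For the second, write
$U\varphi=U(\varphi\mathbf 1_{(a,\infty)})+U(\varphi\mathbf 1_{(0,a)})$. The last term
is entire because $\varphi\in L^1(0,a)$.
\end{proof}

The next lemma passes from the half-line to the segment.

\begin{lem}\label{layer}
$\Ran\Phi_\tau=\Sigma(\Ran W)$.
\end{lem}

\begin{proof}
For $x>0$, the substitution $r=x/(2\sqrt t)$ turns the measure $k_x(t)\,dt$ into the
probability measure $\frac2{\sqrt\pi}e^{-r^2}dr$ on $(0,\infty)$. In particular
$\int_0^\tau k_\pi(t)\,dt<1$. By Young's inequality, the operator
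\[
K(v_0,v_\pi)=(k_\pi*v_\pi,\ k_\pi*v_0)|_{(0,\tau)}
\]
has norm less than $1$ on $L^2((0,\tau),\C^2)$, so $I+K$ is invertible. It is thus
enough to prove
\begin{equation}\label{key}
\Phi_\tau(I+K)(v_0,v_\pi)=Wv_0+(Wv_\pi)(\pi-\cdot).
\end{equation}
Both sides are continuous from $L^2((0,\tau),\C^2)$ to the distributions on $(0,\pi)$.
For the right side this follows from Lemma~\ref{laplace}, since convergence in
$A^2(\Delta)$ implies locally uniform convergence. So we may assume that
$v_0,v_\pi\in C_c^\infty(0,\tau)$.

For $v\in C_c^\infty(0,\tau)$ and $x>0$, put
\[
Y_v(t,x)=(k_x*v)(t)
=\frac2{\sqrt\pi}\int_0^\infty e^{-r^2}\,v\Bigl(t-\frac{x^2}{4r^2}\Bigr)\,dr .
\]
The function $k_x(t)$ is a multiple of the $x$-derivative of the heat kernel, so it is
a smooth solution of the heat equation for $t\in\R$, $x>0$. Hence
$\partial_x^2Y_v=\partial_tY_v=Y_{v'}$. The last integral shows that $Y_v$ and $Y_{v'}$
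are continuous up to $x=0$, that $Y_v(t,0)=v(t)$, and that $Y_v(0,x)=0$. Consequently
\[
y(t,x)=Y_{v_0}(t,x)+Y_{v_\pi}(t,\pi-x)
\]
is a classical solution of \eqref{HE}, of class $C^2$ in $x\in[0,\pi]$, with $y_0=0$
and $u=(I+K)(v_0,v_\pi)$. After two integrations by parts, the coefficients
$c_n(t)=\int_0^\pi y(t,x)\sin nx\,dx$ satisfy
\[
c_n'=-n^2c_n+n\bigl(u_0-(-1)^nu_\pi\bigr),\qquad c_n(0)=0 .
\]
Comparing with \eqref{Phi}, we get $y(\tau,\cdot)=\Phi_\tau u$. Since
$Y_v(\tau,\cdot)=Wv$, this is \eqref{key}.
\end{proof}

It remains to deal with the entire functions left over in Lemma~\ref{laplace}.

\begin{lem}\label{entire}
$\Hol(\C)\subset\Sigma\bigl(e^{-az^2}A^2(\Delta)\bigr)$.
\end{lem}

\begin{proof}
Fix an integer $N\ge2\pi a$ and consider the entire function
\begin{equation}\label{M}
M(z)=e^{aw^2}\bigl(e^{w/2}+e^{-w/2}\bigr)^N,\qquad w=z-\frac\pi2 .
\end{equation}
It satisfies $M(\pi-z)=M(z)$. Its zeros $\frac\pi2+(2m+1)\pi i$, $m\in\Z$, lie outside
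$\overline\Delta$. Since $z^2=w^2+\pi w+\pi^2/4$, we have
\[
\frac{e^{az^2}}{M(z)}=e^{a\pi^2/4}\,\frac{e^{-(N/2-\pi a)w}}{(1+e^{-w})^N}.
\]
This function is continuous on $\overline\Delta$. It stays bounded as $z\to\infty$ in
$\overline\Delta$, because then $\Re w\to+\infty$. So it is bounded on $\Delta$, and
$M^{-1}A^2(\Delta)\subset e^{-az^2}A^2(\Delta)$. By the symmetry of $M$,
\begin{equation}\label{mult}
M^{-1}\,\Sigma\bigl(A^2(\Delta)\bigr)\subset\Sigma\bigl(e^{-az^2}A^2(\Delta)\bigr).
\end{equation}

Let $f$ be entire and let $F$ be a primitive of $Mf$. The circle
$|\zeta-\frac\pi2|=\pi$ has $\overline D$ strictly inside. Call $\Gamma_0$ its left
half and $\Gamma_\pi$ its right half. Cauchy's formula for $F'$ gives
\[
Mf=g_0+g_\pi\ \text{ on }D,\qquad
g_j(z)=\frac1{2\pi i}\int_{\Gamma_j}\frac{F(\zeta)}{(\zeta-z)^2}\,d\zeta .
\]
The points of $\overline\Delta$ with real part at most $\frac\pi2$ lie in
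$\overline D$, so the closed arc $\Gamma_0$ does not meet $\overline\Delta$. Thus $g_0$
is holomorphic near $\overline\Delta$ and is $O(|z|^{-2})$ at infinity, whence
$g_0\in A^2(\Delta)$. Symmetrically, $g_\pi\in A^2(\pi-\Delta)$. So
$Mf\in\Sigma(A^2(\Delta))$, and \eqref{mult} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{entire} and the first inclusion of Lemma~\ref{laplace} give
$\Hol(\C)\subset\Sigma(\Ran W)$. Using Lemma~\ref{laplace} again,
\[
\Sigma(\Ran W)\subset\Sigma\bigl(A^2(\Delta)\bigr)
\subset\Sigma(\Ran W)+\Hol(\C)=\Sigma(\Ran W).
\]
Hence $A^2(\Delta)+A^2(\pi-\Delta)=\Sigma(\Ran W)$, which is $\Ran\Phi_\tau$ by
Lemma~\ref{layer}.
\end{proof}

\section{Proof of Theorem \ref{sep}}\label{S3}

Write $\partial=\frac12(\partial_x-i\partial_y)$ and
$\bar\partial=\frac12(\partial_x+i\partial_y)$. We use two textbook facts. Every
function in $W^{1,2}(D)$ extends to a function in $W^{1,2}(\C)$; for a square this takes
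four reflections and a cutoff \cite[Sect.~9.2]{Br}. Also, a distribution annihilated by
$\bar\partial$ on an open set is holomorphic there (Weyl's lemma).

The Beurling transform $B$ is the Fourier multiplier with symbol $\bar\xi/\xi$, where
$\xi=\xi_1+i\xi_2$. It is unitary on $L^2(\C)$. The symbols of $\bar\partial$ and
$\partial$ being $i\xi/2$ and $i\bar\xi/2$, we have
\begin{equation}\label{B}
B\bar\partial F=\partial F\quad\bigl(F\in W^{1,2}(\C)\bigr),\qquad
\bar\partial B\mu=\partial\mu\quad\bigl(\mu\in L^2(\C)\bigr).
\end{equation}
By the second identity, $B\mu\in A^2(\Omega)$ whenever $\mu$ vanishes almost everywhere
on the open set $\Omega$.

\begin{proof}[Proof of Theorem \ref{sep}]
The inclusion $\subset$ holds by restriction. Conversely, let $f\in A^2(D)$ and let $F$
be its primitive vanishing at $c=\pi/2$. Put $d(z)=\operatorname{dist}(z,\partial D)$.
The mean value property gives $|f|\le C/d$, and $d$ is concave on $D$. Integrating
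along $[c,z]$, we find
\[
|F(z)|\le C'\int_0^1\frac{dt}{(1-t)\,d(c)+t\,d(z)}\le C''\bigl(1+|\log d(z)|\bigr).
\]
So $F\in L^2(D)$, and therefore $F\in W^{1,2}(D)$.

Extend $F$ to an element of $W^{1,2}(\C)$ and set $\mu=\bar\partial F\in L^2(\C)$. Then
$\mu=0$ on $D$, and \eqref{B} gives
\[
f=\partial F=B(\mu\mathbf 1_{\C\setminus\Delta})+B(\mu\mathbf 1_{\Delta})
\quad\text{on }D .
\]
The function $\mu\mathbf 1_{\C\setminus\Delta}$ vanishes on $\Delta$. The function
$\mu\mathbf 1_\Delta$ vanishes on $\pi-\Delta$, because $\Delta\cap(\pi-\Delta)=D$. The
two terms thus belong to $A^2(\Delta)$ and $A^2(\pi-\Delta)$ respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The two theorems give $\Ran\Phi_\tau=A^2(D)$. The sine coefficients $b_n$ of $y_0\in X$
are $O(n)$, so $\T_\tau y_0=\sum b_ne^{-n^2\tau}\sin nx$ is entire and belongs to
$A^2(D)$. This proves the first equality. If $f\in A^2(D)$, then
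$Mf\in A^2(D)=\Sigma(A^2(\Delta))$, so $f\in\Sigma(e^{-az^2}A^2(\Delta))$ by
\eqref{mult}. The opposite inclusion holds by restriction.
\end{proof}

\begin{rmk}\label{rest}
Theorems 1.2 and 1.3 of \cite{Or} state that $A^2(\Delta)+A^2(\pi-\Delta)$ contains a
certain weighted Bergman space on $D$ and the Smirnov--Zygmund space
$E_{L\log^+L}(D)$. Both spaces lie in $A^2(D)$, so Theorem~\ref{sep} applies. Indeed,
the weight of the first is bounded below. The second is contained in the Smirnov space
$E^1(D)$, and $E^1(D)\subset A^2(D)$ is the Hardy--Littlewood embedding
$H^1\subset A^2$ of the disc, transported by a conformal map.
\end{rmk}

\begin{thebibliography}{MRR}

\bibitem[AHS]{AHS} H.~Aikawa, N.~Hayashi and S.~Saitoh, The Bergman space on a sector
and the heat equation, \emph{Complex Variables Theory Appl.} 15 (1990), 27--36.

\bibitem[Br]{Br} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial
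Differential Equations}, Springer, 2011.

\bibitem[Ca]{Ca} J.~R.~Cannon, \emph{The One-Dimensional Heat Equation},
Addison-Wesley, 1984.

\bibitem[DE]{DE} J.~Dard\'e and S.~Ervedoza, On the reachable set for the
one-dimensional heat equation, \emph{SIAM J. Control Optim.} 56 (2018), 1692--1715.

\bibitem[DGM]{DGM} P.~Duren, E.~A.~Gallardo-Guti\'errez and A.~Montes-Rodr\'iguez,
A Paley--Wiener theorem for Bergman spaces with application to invariant subspaces,
\emph{Bull. London Math. Soc.} 39 (2007), 459--466.

\bibitem[DS]{DS} P.~Duren and A.~Schuster, \emph{Bergman Spaces}, Amer. Math. Soc.,
2004.

\bibitem[FR]{FR} H.~O.~Fattorini and D.~L.~Russell, Exact controllability theorems for
linear parabolic equations in one space dimension, \emph{Arch. Rational Mech. Anal.} 43
(1971), 272--292.

\bibitem[Gl]{Gl} O.~Glass, On the cost of reaching an attainable state for the
boundary-controlled 1-D heat equation, arXiv:2609.08842 (2026).

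\bibitem[HKT]{HKT} A.~Hartmann, K.~Kellay and M.~Tucsnak, From the reachable space of
the heat equation to Hilbert spaces of holomorphic functions, \emph{J. Eur. Math. Soc.}
22 (2020), 3417--3440.

\bibitem[HO]{HO} A.~Hartmann and M.-A.~Orsoni, Separation of singularities for the
Bergman space and application to control theory, \emph{J. Math. Pures Appl.} 150
(2021), 181--201.

\bibitem[KNT]{KNT} K.~Kellay, T.~Normand and M.~Tucsnak, Sharp reachability results for
the heat equation in one space dimension, \emph{Anal. PDE} 15 (2022), 891--920.

\bibitem[Me]{Me} S.~A.~Merenkov, On the Cauchy transform of the Bergman space,
\emph{Mat. Fiz. Anal. Geom.} 7 (2000), 119--127.

\bibitem[MRR]{MRR} P.~Martin, L.~Rosier and P.~Rouchon, On the reachable states for the
boundary control of the heat equation, \emph{Appl. Math. Res. Express} (2016),
181--216.

\bibitem[NY]{NY} V.~V.~Napalkov and R.~S.~Yulmukhametov, On the Hilbert transform in
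Bergman space, \emph{Math. Notes} 70 (2001), 61--70.

\bibitem[Or]{Or} M.-A.~Orsoni, Reachable states and holomorphic function spaces for the
1-D heat equation, \emph{J. Funct. Anal.} 280 (2021). Numbering follows
arXiv:1909.01644.

\bibitem[SW]{SW} A.~Strohmaier and A.~Waters, Analytic properties of heat equation
solutions and reachable sets, arXiv:2006.05762 (2020).

\bibitem[TW]{TW} M.~Tucsnak and G.~Weiss, \emph{Observation and Control for Operator
Semigroups}, Birkh\"auser, 2009.

\end{thebibliography}

\end{document}
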